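\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\amal}[2]{\mathrm{Amal}(#1,#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Axiomatising quantum logic]
{Hilbert quantum logic has no finite axiomatisation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that the identities obeyed by the closed subspaces of an
infinite-dimensional Hilbert space, under meet, join, and orthogonal
complement, have no finite basis.
Monadic second-order logic does not help: any sentence that holds in all
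finite ortholattices of closed subspaces also holds in some finite
orthomodular lattice that violates one of these identities.
\end{abstract}

\maketitle

\section{Introduction}

Propositions about a quantum system correspond to closed subspaces of a
Hilbert space.
Conjunction is intersection, disjunction is closed span, and negation is
orthogonal complement.
The problem of saying which laws these operations obey goes back to
Birkhoff and von Neumann \cite{BvN36}.

An \emph{ortholattice} is a bounded lattice with an order-reversing
involution, $x\mapsto x^{\perp}$, such that $x\wedge x^{\perp}=0$.
It is \emph{orthomodular} if $x\leq y$ implies
$y=x\vee(y\wedge x^{\perp})$.
The closed subspaces of a Hilbert space $H$ form an orthomodular lattice,
$\cC(H)$.
When $H$ has infinite dimension, the identities that hold in $\cC(H)$
make up \emph{Hilbert quantum logic}.
The orthomodular law does not axiomatise this logic, as Day showed by
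discovering the orthoarguesian law (see \cite{GG84}).
Godowski \cite{God81} found an infinite sequence of valid identities of
increasing strength, and more families were found by Mayet
\cite{May86,May06} and by Megill and Pavi\v{c}i\'{c} \cite{MP00}.
Godowski's work, which is the closest to ours, shows that a larger
variety, defined by means of states, has no finite basis.
It leaves open the possibility that a single stronger law of Hilbert
space implies all the others.
So does Fritz's theorem \cite{Fri21} that implications between equations
in $\cC(H)$ are undecidable.
The problem of axiomatising Hilbert quantum logic is recorded in
\cite{DG02}, and as far as we know it has remained open whether finitely
many axioms suffice.
We show that they do not.
Our Hilbert spaces may be real, complex, or quaternionic.

\begin{theorem}
\label{basis}
Let $H$ be an infinite-dimensional Hilbert space.
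No finite set of identities of $\cC(H)$ implies all the identities of
$\cC(H)$.
\end{theorem}

One might hope to do better by allowing new rules of inference, or
axioms in a richer language.
Our main result rules this out, even if we may quantify over sets of
lattice elements.

\begin{theorem}
\label{main}
Let $H$ be an infinite-dimensional Hilbert space.
Let $\psi$ be a monadic second-order sentence that holds in every finite
sub-ortholattice of $\cC(H)$.
Then there is a finite orthomodular lattice that satisfies $\psi$, but
violates an identity that is valid in every Hilbert space.
\end{theorem}

Our strategy is the one that Mayhew, Newman, and Whittle \cite{MNW18}
used to show that matroid representability has no monadic second-order
axiom.
They glue two matroids along a five-point line.
Each matroid imposes a numerical condition on the line, and the result
is representable only if the conditions agree.
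There are infinitely many such conditions, but a sentence can distinguish
only finitely many kinds of behaviour across the line.

We carry this argument over to ortholattices with two lemmas.
Fix a finite set, $L_{0}$.
A \emph{piece} is a finite set that contains $L_{0}$ and carries two
binary relations.
A finite ortholattice containing $L_{0}$ is a piece, the relations being
$x\leq y$ and $y=x^{\perp}$.
If the pieces $P$ and $Q$ intersect in $L_{0}$, then their
\emph{amalgam}, $\amal{P}{Q}$, is the set $P\cup Q$, where each relation
is the union of the corresponding relations of $P$ and $Q$.

\begin{lemma}
\label{colours}
Let $\psi$ be a monadic second-order sentence.
The pieces can be coloured with finitely many colours so that the
following holds.
If $P$ and $P'$ have the same colour, and the piece $Q$ meets each of
them in $L_{0}$, then $\amal{P}{Q}$ satisfies $\psi$ if and only if
$\amal{P'}{Q}$ does.
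\end{lemma}

This is the analogue of \cite[Lemma~1.4]{MNW14}.
It is an instance of the Feferman--Vaught method (see \cite{Mak04}), and
we claim no novelty for it.
The work lies in the second lemma.
We write $\ell^{2}$ for the real separable Hilbert space of infinite
dimension.

\begin{lemma}
\label{families}
There is a finite set $L_{0}$, and there are pieces
$P_{1},P_{2},\ldots$ and $Q_{1},Q_{2},\ldots$, such that
$P_{i}\cap Q_{j}=L_{0}$ and $\amal{P_{i}}{Q_{j}}$ is an orthomodular
lattice, for all $i$ and $j$, and moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $i=j$, then $\amal{P_{i}}{Q_{j}}$ is isomorphic to a
sub-ortholattice of $\cC(\ell^{2})$;
\item if $i<j$, then $\amal{P_{i}}{Q_{j}}$ violates an identity that is
valid in every Hilbert space.
\end{enumerate}
\end{lemma}

The theorems now follow from the pigeonhole principle.

\begin{proof}[Proof of Theorems~\textup{\ref{basis}} and~\textup{\ref{main}}]
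Let $\psi$ be as in Theorem~\ref{main}.
Choose $i<j$ so that $P_{i}$ and $P_{j}$ receive the same colour in
Lemma~\ref{colours}.
Since $H\cong\ell^{2}\otimes_{\R}H$, the map
$V\mapsto V\otimes_{\R}H$ embeds $\cC(\ell^{2})$ in $\cC(H)$.
Therefore $\amal{P_{j}}{Q_{j}}$ satisfies $\psi$, by
Lemma~\ref{families}(i).
Hence so does $\amal{P_{i}}{Q_{j}}$, and Lemma~\ref{families}(ii)
completes the proof of Theorem~\ref{main}.
To obtain Theorem~\ref{basis}, we let $\psi$ be the conjunction of a
finite set of identities of $\cC(H)$.
\end{proof}

The same reasoning applies to any finite set of implications between
equations that are valid in $\cC(H)$.
Thus no finite equational calculus with sound rules proves all of Hilbert
quantum logic.
The next result is also immediate from Theorem~\ref{main}.

\begin{corollary}
\label{classes}
Let $H$ be an infinite-dimensional Hilbert space.
No monadic second-order sentence characterises the finite ortholattices
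that embed in $\cC(H)$, and none characterises those that satisfy all
identities of $\cC(H)$.
\end{corollary}

In Lemma~\ref{families}, the number that crosses $L_{0}$ is a
probability.
Roughly speaking, one piece says that this probability is at least $1/s$,
and the other says that it is at most $1/t$.
When $s<t$, it is not hard to turn the conflict into an identity.
The difficulty is to embed the amalgam when $s>t$.
Finding subspaces with the correct orthogonality relations is not enough,
because every join must also be correct, and most pairs of atoms have to
span a dense subspace.
We achieve this with a Baire category argument, which yields a general
embedding result (Lemma~\ref{embed}).
When we apply that result to Godowski's lattices, we get a second
strengthening of Theorem~\ref{basis}, which does not depend on
Lemma~\ref{colours}.

\begin{corollary}
\label{variables}
Let $H$ be an infinite-dimensional Hilbert space.
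There is no integer $k$ such that the identities of $\cC(H)$ all follow
from those with at most $k$ variables.
\end{corollary}

Section~\ref{logic} describes the logical language and proves
Lemma~\ref{colours}.
In Section~\ref{schemes} we construct orthomodular lattices from objects
that we call schemes, and in Section~\ref{embeddings} we give a condition
under which these lattices embed in $\cC(\ell^{2})$.
Section~\ref{wires} introduces the two families of schemes that we need.
We prove Lemma~\ref{families} and Corollary~\ref{variables} in
Section~\ref{final}.
Our reference for orthomodular lattices is Kalmbach \cite{Kal83}.

\section{Monadic second-order logic}
\label{logic}

The variables $X_{1},X_{2},\ldots$ range over subsets of a set with two
binary relations.
There are three kinds of atomic formula.
The first is $X_{i}\subseteq X_{j}$.
The others are $\mathrm{Leq}(X_{i},X_{j})$ and
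$\mathrm{Comp}(X_{i},X_{j})$, which say that some pair in
$X_{i}\times X_{j}$ belongs to the first relation, or to the second,
respectively.
Formulas are built from these with the usual connectives and quantifiers.

Singletons can be defined from inclusion, so we can quantify over
elements.
In a lattice, meets and joins can be defined from the order.
Therefore every first-order statement about ortholattices, and in
particular every identity, can be expressed in this language.

The following proof is modelled on the one in \cite[Section~3]{MNW14}.

\begin{proof}[Proof of Lemma~\textup{\ref{colours}}]
We can assume that $\psi$ is in prenex form, and quantifies
$X_{1},\ldots,X_{k}$ in that order.
Let $\psi_{j}$ be obtained by removing the first $j$ quantifiers.

Let $Y_{1},\ldots,Y_{j}$ be subsets of a piece $P$.
We define the \emph{type} of $(P,Y_{1},\ldots,Y_{j})$ by downward
induction on $j$.
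If $j=k$, then the type records the sets $Y_{i}\cap L_{0}$, and the truth
value in $P$ of every atomic formula in $X_{1},\ldots,X_{k}$.
If $j<k$, then it is the set of all types of tuples
$(P,Y_{1},\ldots,Y_{j},Y)$, where $Y\subseteq P$.
There are finitely many types for each $j$, and the type always
determines the sets $Y_{i}\cap L_{0}$.

Let $Y_{1}',\ldots,Y_{j}'$ be subsets of $Q$ such that
$Y_{i}'\cap L_{0}=Y_{i}\cap L_{0}$ for each $i$.
We show that the types of $(P,Y_{1},\ldots,Y_{j})$ and
$(Q,Y_{1}',\ldots,Y_{j}')$ determine whether the sets $Y_{i}\cup Y_{i}'$
satisfy $\psi_{j}$ in $\amal{P}{Q}$.
An inclusion holds in the amalgam exactly when it holds in both pieces.
Any other atomic formula holds exactly when it holds in at least one
piece.
This deals with the case $j=k$.
For the inductive step, note that the subsets of the amalgam are the
unions $Y\cup Y'$, where $Y\subseteq P$ and $Y'\subseteq Q$ agree on
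$L_{0}$.
So quantifying over $X_{j+1}$ amounts to quantifying over those pairs,
consisting of a member of each type, that agree on $L_{0}$.

Now we set $j=0$, and colour each piece with its type.
\end{proof}

\section{Schemes}
\label{schemes}

We start by recalling a construction of Greechie.
Consider a finite family of finite sets, called \emph{blocks}, whose
members are called \emph{atoms}.
Assume that each block has at least three atoms, and that distinct blocks
share at most one atom.
A \emph{loop of order $n$} is a cyclic sequence of $n$ distinct blocks in
which consecutive blocks share an atom, these $n$ atoms being distinct.
The \emph{pasting} is obtained from the disjoint union of the power sets
of the blocks as follows.
We identify all the empty sets, and all the full sets.
For each atom $x$, we identify all copies of $\{x\}$, and all of their
complements.
Complementation is inherited from the blocks, and $X\leq Y$ when some
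block contains representatives of $X$ and $Y$ with the first contained in
the second.

\begin{proposition}[\cite{Gre71}; see also \cite{Kal83}]
\label{loop}
If there is no loop of order three or four, then the pasting is an
orthomodular lattice.
\end{proposition}

Two atoms are \emph{orthogonal} if they are distinct and lie in a common
block.
We will use some direct consequences of the absence of short loops.
Any set of pairwise orthogonal atoms lies in a block.
If $x$ and $y$ are distinct non-orthogonal atoms, then at most one atom,
$z$, is orthogonal to both.
Their join is $z^{\perp}$ if $z$ exists, and is $1$ otherwise.

A \emph{scheme}, $\Sigma$, consists of a finite set $A$ of
\emph{points}, a partition of $A$ into at least two \emph{cells}, and a
family of subsets of $A$ called \emph{links}.
Every cell and link must have at least two points.
Let $D$ be the bipartite graph that joins each point to the cells and
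links containing it.
We also insist that $D$ has no cycle of length less than $20$.
Hence two vertices of $D$ are joined by at most one path of length at
most nine.

Distinct points are \emph{adjacent} if they lie in a common cell or link.
Let $N(a)$ be the set of points adjacent to $a$, and let $e(a)$ be the
cell containing $a$.
Note that at most one adjacent pair of points runs between any two
distinct cells.
In particular, no link contains a cell, and neither does any set $N(a)$.

We introduce an atom $u$, an atom $c_{B}$ for every cell or link $B$, and
an atom $f_{e}$ for every cell $e$.
The points are also atoms.
The blocks are the sets
\[
B\cup\{c_{B}\}\quad\text{and}\quad\{u,c_{e},f_{e}\}.
\]
A loop that uses only blocks of the first kind gives a cycle of $D$.
Any other loop passes through $u$, and so uses both of the blocks
belonging to each of two cells.
Since cells are disjoint, it also uses a fifth block.
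Thus Proposition~\ref{loop} gives us a finite orthomodular lattice,
$L(\Sigma)$.
The atom $u$ plays the role of the hub in the wheels of \cite{God81}.

A \emph{representation} of $\Sigma$ in a Hilbert space consists of closed
subspaces $V_{a}$, for $a\in A\cup\{u\}$, such that
$V_{a}\perp V_{b}$ whenever $a$ and $b$ are adjacent points, and
$V_{u}\subseteq V_{e}$ for every cell $e$.
Here, for $S\subseteq A$, we write $V_{S}$ for $\sum_{a\in S}V_{a}$.
We extend a representation to the other atoms by setting
\[
V_{c_{B}}=V_{B}^{\perp}\quad\text{and}\quad
V_{f_{e}}=V_{e}\cap V_{u}^{\perp}.
\]
Now every block gives an orthogonal decomposition of the space.
Let $\pi_{x}$ be the orthogonal projection onto $V_{x}$.

Statements about representations can be turned into identities by a
standard substitution (compare \cite{May86}).
Take a lattice variable $v_{a}$ for each point $a$, and define the terms
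\[
T_{a}=v_{a}\wedge\bigwedge_{b\in N(a)}v_{b}^{\perp}
\quad\text{and}\quad
T_{u}=\bigwedge_{e}\bigvee_{a\in e}T_{a},
\]
where $e$ ranges over the cells.

\begin{proposition}
\label{terms}
If the variables are assigned closed subspaces of a Hilbert space, then
the values of the terms $T_{a}$ and $T_{u}$ form a representation of
$\Sigma$.
If each $v_{a}$ is assigned the atom $a$ of $L(\Sigma)$, then $T_{a}$ has
the value $a$, and $T_{u}$ has the value $u$.
\end{proposition}

\begin{proof}
If $a$ and $b$ are adjacent, then
$T_{a}\leq v_{b}^{\perp}\leq T_{b}^{\perp}$.
The first statement follows.
In $L(\Sigma)$, it is clear that $T_{a}$ has the value $a$, so $T_{u}$
has the value $(\bigvee_{e}c_{e})^{\perp}$.
The atoms $c_{e}$ are pairwise non-orthogonal, and all are orthogonal to
$u$, so their join is $u^{\perp}$.
\end{proof}

\section{Embeddings}
\label{embeddings}

Let $\Sigma$ be a scheme, and let $Z$ be a set of points that contains no
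cell.
We think of the points in $Z$ as being false.
A point $a$ is \emph{true} if $e(a)-a\subseteq Z$, and is \emph{live} if
it is neither true nor in $Z$.
Let $W_{Z}$ be the real vector space generated by $A\cup\{u\}$, subject
to the relations
\[
\sum_{a\in e}a=u\ \text{ for each cell $e$},\qquad
b=0\ \text{ for each $b\in Z$}.
\]
We obtain a basis of $W_{Z}$ by taking $u$, along with all but one of the
points in each set $e-Z$.
A \emph{$Z$-form} is a positive definite inner product on $W_{Z}$ in
which adjacent points are orthogonal.

A \emph{seed} is either a link, or a set of the form $e(a)-a$.
A \emph{completion} of the seed $Y$ is a set $Z\supseteq Y$ of points,
containing no cell, such that:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item every point that shares a link with a different, true, point is in
$Z-Y$;
\item $Z-Y$ can be ordered so that each $b\in Z-Y$ shares a link with
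exactly one true point, $a$, and every point of $e(a)-a$ is in $Y$ or
precedes $b$.
\end{enumerate}
We say that $\Sigma$ is \emph{flexible} if there is an $\emptyset$-form,
and every seed has a completion $Z$ for which there is a $Z$-form.
This section is devoted to the next result.

\begin{lemma}
\label{embed}
If $\Sigma$ is flexible, then $L(\Sigma)$ is isomorphic to a
sub-ortholattice of $\cC(\ell^{2})$.
\end{lemma}

For the rest of the section, $\Sigma$ is flexible, and all
representations are in $\ell^{2}$.
We identify a representation with its tuple of projections, and use the
strong operator topology.
The projections on $\ell^{2}$ form a completely metrisable space in this
topology, and the representations form a closed set of tuples, since
multiplication is continuous on bounded sets.
For every atom $x$, the projection $\pi_{x}$ depends continuously on the
representation.
A representation is \emph{finite} if $V_{A}$ has finite dimension.
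Let $\cR$ be the closure of the set of finite representations.
The Baire category theorem applies to $\cR$.

A basic neighbourhood restricts the action of the projections on finitely
many vectors.
When we are given such a neighbourhood of a finite representation,
$H_{0}$ will denote a finite-dimensional subspace that contains these
vectors and $V_{A}$.
We may enlarge $H_{0}$ when convenient.
Assume that $V$ is a subspace of $H_{0}$, that $\omega\in H_{0}$, and
that $\nu$ is a non-zero vector orthogonal to $H_{0}$.
If $\pi$ and $\pi'$ are the projections onto $V$ and
$V+\R(\omega+\nu)$, then
\begin{equation}
\label{close}
\|\pi'h-\pi h\|\leq\|h\|\,\|\omega\|/\|\nu\|
\quad\text{for all }h\in H_{0}.
\end{equation}
So adjoining $\omega+\nu$ is a small change when $\nu$ is long.

A finite representation is \emph{free} if $V_{u}\ne0$, each $\pi_{a}$
with $a\in A$ is injective on $V_{u}$, and whenever
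$\sum_{e}h_{e}=0$, with $h_{e}\in V_{e}$ for each cell $e$, all the
vectors $h_{e}$ lie in $V_{u}$.
A free representation has the following properties.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item If $e$ and $e'$ are distinct cells, then
$V_{e}\cap V_{e'}=V_{u}$.
\item If $S$ is a proper subset of a cell, then $V_{S}\cap V_{u}=0$.
\item If $S\subseteq A$ contains at most one cell, then the sum
$\sum_{a\in S}V_{a}$ is direct.
If $S$ contains no cell, then $V_{u}+\sum_{a\in S}V_{a}$ is direct.
\end{enumerate}
The first two are immediate.
For (F3), we group the terms of a linear relation by cells.
Each group has its sum in $V_{u}$, and by (F2) this sum is zero if the
cell is not contained in $S$.
At most one summand remains, so it too is zero.
Finally, the subspaces within a cell are orthogonal.

\begin{proposition}
\label{free}
The free representations are dense in $\cR$.
\end{proposition}

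\begin{proof}
Consider a neighbourhood of a finite representation, and equip
$W_{\emptyset}$ with an $\emptyset$-form.
By placing a copy of $W_{\emptyset}$ in $H_{0}^{\perp}$, and adjoining
the vector $a$ to $V_{a}$ for each $a\in A\cup\{u\}$, we can assume that
$V_{u}\ne0$.
We enlarge $H_{0}$ accordingly.

For each point $a$, let $R_{a}$ be the orthogonal complement of
$\pi_{a}V_{u}$ in $V_{a}$.
In $H_{0}^{\perp}$, choose a copy of $V_{u}\otimes W_{\emptyset}$ and
isometric copies $\iota_{a}R_{a}$, all mutually orthogonal.
For $\epsilon>0$, define
\begin{align*}
V_{u}'&=\{\xi+\epsilon\,\xi\otimes u\colon\xi\in V_{u}\},\\
V_{a}'&=\{\pi_{a}\xi+\epsilon\,\xi\otimes a+h+\epsilon\,\iota_{a}h
\colon\xi\in V_{u},\ h\in R_{a}\}.
\end{align*}
This is a finite representation.
The projection of $\xi+\epsilon\,\xi\otimes u$ onto $V_{a}'$ is
$\pi_{a}\xi+\epsilon\,\xi\otimes a$, which is non-zero if $\xi$ is.
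Assume that vectors in the spaces $V_{a}'$, with parameters $\xi_{a}$ and
$h_{a}$, sum to zero.
Then each $h_{a}$ is zero, and $\sum_{a\in A}\xi_{a}\otimes a=0$.
By the definition of $W_{\emptyset}$, this forces $\xi_{a}$ to be
constant on each cell.
Hence the sum over each cell is in $V_{u}'$, and the representation is
free.

The space $V_{a}'$ is the orthogonal sum of
$(V_{u}\cap\ker\pi_{a})\otimes a$, which is orthogonal to $H_{0}$, and
the image of $V_{a}$ under a linear map that tends to the inclusion as
$\epsilon\to0$.
Likewise $V_{u}'$ tends to $V_{u}$.
So the new representation is in the neighbourhood when $\epsilon$ is
small.
\end{proof}

Let $x$ and $y$ be distinct non-orthogonal atoms.
If there is an atom $z$ orthogonal to both, then we define $V_{x,y}$ to
be $V_{z}$.
Otherwise $V_{x,y}=0$.
We need $V_{x}+V_{y}$ to be dense in $V_{x,y}^{\perp}$.
The next two propositions let us arrange this one vector at a time.

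\begin{proposition}
\label{rim}
Let $x$ and $y$ be distinct non-orthogonal atoms, neither equal to $u$.
Given a free representation and a vector $\xi\perp V_{x,y}$, every
neighbourhood of the representation contains a finite representation in
which $\xi\in V_{x}'+V_{y}'$.
\end{proposition}

\begin{proof}
First assume that $\{x,y\}=\{a,f_{e}\}$, where $a\in e$.
Then $V_{x,y}^{\perp}=V_{e}$.
The orthogonal complement of $V_{a}+V_{f_{e}}$ in $V_{e}$ is
$V_{e-a}\cap V_{u}=0$, so the representation needs no change.
We exclude this case from now on.

To each $w\in\{x,y\}$ we assign a \emph{home} in $D$, a set of points
$S_{w}$, a subspace $K_{w}$, and possibly a point called its
\emph{carrier}, as follows.
\[
\begin{array}{c|c|c|c|c}
w&\text{home}&\text{carrier}&S_{w}&K_{w}\\\hline
a\in A&a&a&N(a)&V_{N(a)}\\
f_{e}&e&\text{some }a\in e&N(a)&V_{N(a)}+V_{u}\\
c_{B}&B&\text{none}&B&V_{B}
\end{array}
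\]
When $w=f_{e}$, the other home is neither $e$ nor a point of $e$.
At most one path of length at most nine joins it to $e$, and such a path
contains only one point of $e$.
We choose a carrier that is not on this path.
It follows that
\begin{equation}
\label{away}
\parbox{0.8\textwidth}{every walk of length at most eight from the
carrier of $f_{e}$ to the other home passes through the vertex $e$.}
\end{equation}
In all cases, a carrier of $x$ is not in $S_{y}$, and a carrier of $y$ is
not in $S_{x}$.
If there are two carriers, then they are distinct and non-adjacent.

\begin{claim}
\label{meet}
The space $J=K_{x}\cap K_{y}\cap V_{x}^{\perp}\cap V_{y}^{\perp}$ is
contained in $V_{x,y}$.
\end{claim}

\begin{proof}
We begin by assuming that neither atom has the form $f_{e}$.
If both homes are cells, then $K_{x}\cap K_{y}=V_{u}=V_{x,y}$, by (F1).
Otherwise, $S_{x}\cup S_{y}$ contains at most one cell.
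This is clear if one home is a cell.
If neither is, then a cell $g\subseteq S_{x}\cup S_{y}$ contains neither
$x$ nor $y$, so it meets each of $S_{x}$ and $S_{y}$ in at most one
point.
Hence $g$ has one point in each, and it lies on a path of length at most
six between the homes.
Its distance from the home of $x$ is three if $x$ is a point, and two
otherwise.
The path is unique, and therefore so is $g$.
Now (F3) gives $K_{x}\cap K_{y}=V_{S_{x}\cap S_{y}}$.
This is contained in $V_{x,y}$, because any point in $S_{x}\cap S_{y}$ is
orthogonal to both $x$ and $y$.

Next assume that $x=f_{e}$, with carrier $a$.
If $y=c_{e'}$ for a cell $e'$, then $S_{x}\cap e'=\emptyset$ by
\eqref{away}, and $e'$ is the only cell in $S_{x}\cup e'$.
Thus
\[
K_{x}\cap K_{y}=V_{u}+(V_{S_{x}}\cap V_{e'})=V_{u}=V_{x,y}.
\]
In the remaining cases, neither $S_{x}$ nor $S_{y}$ contains a cell.
No cell other than $e$ meets both of them, for this would give a walk of
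length at most seven that contradicts \eqref{away}.
Since $a\notin S_{x}\cup S_{y}$, we see that $S_{x}\cup S_{y}$ contains
no cell, and that $S_{x}\cap S_{y}\subseteq e-a$.
By (F3), we have $K_{x}\cap K_{y}\subseteq V_{e-a}+V_{u}\subseteq V_{e}$.
Any vector of $V_{e}$ that is orthogonal to $V_{x}$ lies in $V_{u}$, so
$J\subseteq V_{u}$.
If $y=f_{e'}$, then $V_{u}=V_{x,y}$ and we are done.
Otherwise (F3) gives $K_{x}\cap K_{y}\subseteq V_{e-a}$, and $J=0$ by
(F2).
\end{proof}

The sum $V_{x}+V_{y}+K_{x}^{\perp}+K_{y}^{\perp}$ contains a closed
subspace of finite codimension, so it is closed, and it equals
$J^{\perp}$.
By Claim~\ref{meet}, we can write
\[
\xi=h_{x}+h_{y}+\omega_{x}+\omega_{y},
\quad\text{where }h_{w}\in V_{w}\text{ and }\omega_{w}\perp K_{w}.
\]
Enlarge $H_{0}$ to contain these vectors, and choose $\nu\perp H_{0}$.
Set $\zeta_{x}=\omega_{x}+\nu$ and $\zeta_{y}=\omega_{y}-\nu$.
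For each $w\in\{x,y\}$ that has a carrier, $a$, we adjoin $\zeta_{w}$ to
$V_{a}$.
The subspaces for $u$ and for the other points are unchanged.
The result is a finite representation, because $\zeta_{w}$ is orthogonal
to $V_{N(a)}$, and carriers are non-adjacent.
By \eqref{close}, it is in the neighbourhood if $\nu$ is long enough.

For $w\in\{x,y\}$, the new space $V_{w}'$ contains both $V_{w}$ and
$\zeta_{w}$.
This is obvious if $w$ is a point.
If $w=f_{e}$, it holds because $\zeta_{w}\in V_{e}'$ and
$\zeta_{w}\perp V_{u}$.
If $w=c_{B}$, it holds because $B$ contains no carrier and
$\zeta_{w}\perp V_{B}$.
Therefore $\xi=(h_{x}+\zeta_{x})+(h_{y}+\zeta_{y})$ is in
$V_{x}'+V_{y}'$.
\end{proof}

A vector that is adjoined to $V_{u}$ has to be decomposed in every cell
at once.
This is where we use completions.

\begin{proposition}
\label{hub}
Let $y\ne u$ be an atom that is not orthogonal to $u$.
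Given a free representation and a vector $\xi\perp V_{u,y}$, every
neighbourhood of the representation contains a finite representation in
which $\xi\in V_{u}'+V_{y}'$.
\end{proposition}

\begin{proof}
Either $y$ is a point, or $y=c_{B}$ for some link $B$.
Let the seed $Y$ be $e(y)-y$ or $B$, respectively.
In the first case, $\xi$ is in $V_{e(y)}$.
So in both cases, if we set $\omega_{b}=\pi_{b}\xi$ for $b\in Y$, then
\begin{equation}
\label{rest}
\xi-\sum_{b\in Y}\omega_{b}\in V_{y}.
\end{equation}
Let $Z$ be a completion of $Y$ with a $Z$-form, $\beta$.

\begin{claim}
\label{linear}
The vectors $\omega_{b}$ extend to a family indexed by $A\cup\{u\}$ such
that $\omega_{b}\in V_{b}$ for $b\in Z$, while
$\omega_{a}\perp V_{N(a)}$ for every point $a$, and
$\sum_{a\in e}\omega_{a}=\omega_{u}$ for every cell $e$.
\end{claim}

\begin{proof}
We work through $Z-Y$ in the order given by (C2).
If $b$ shares a link with the true point $a$, then we define
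\begin{equation}
\label{step}
\omega_{b}=\pi_{b}\sum_{a'\in e(a)-a}\omega_{a'}.
\end{equation}
The sum $\sum_{b\in Z}V_{b}$ is direct by (F3), so there is a vector
$\omega_{u}$ with $\pi_{b}\omega_{u}=\omega_{b}$ for every $b\in Z$.

Let $e$ be a cell, and let
$\omega=\omega_{u}-\sum_{b\in e\cap Z}\omega_{b}$.
Then $\omega\perp V_{e\cap Z}$.
If $e$ has a true point, $a$, then we set $\omega_{a}=\omega$.
Any $b\in N(a)-e$ is in $Z-Y$ by (C1), and then $\pi_{b}\omega=0$ by
(C2) and \eqref{step}.
Thus $\omega_{a}\perp V_{N(a)}$.

Otherwise $|e-Z|\geq2$.
The sets $N(a)$, for $a\in e-Z$, have intersection $e\cap Z$, and their
union contains no cell other than $e$.
By (F3), the spaces $V_{N(a)}$ have intersection $V_{e\cap Z}$.
Hence their orthogonal complements have sum $V_{e\cap Z}^{\perp}$, and we
can write $\omega=\sum_{a\in e-Z}\omega_{a}$ with
$\omega_{a}\perp V_{N(a)}$.
\end{proof}

\begin{claim}
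\label{quadratic}
There is a symmetric bilinear form $\gamma$ on $W_{Z}$ such that
$\gamma(a,b)=-\ip{\omega_{a}}{\omega_{b}}$ whenever $a$ and $b$ are
adjacent.
\end{claim}

\begin{proof}
If $a$ or $b$ is in $Z$, then both sides vanish, whatever $\gamma$ is.
All points adjacent to a true point are in $Z$.
So it suffices to show that the products $ab$, over unordered adjacent
pairs of live points, are linearly independent in the symmetric square of
$W_{Z}/\R u$.

This quotient is a direct sum of spaces $U_{e}$, one for each cell, where
$U_{e}$ is generated by the points of $e-Z$ subject only to their sum
being zero.
If $|e-Z|=k$, then the symmetric square of $U_{e}$ has dimension
$\binom{k}{2}$.
It is spanned by the $\binom{k}{2}$ products of distinct points, since
$a^{2}=-\sum_{b\ne a}ab$.
Hence these products are independent.
Between distinct cells $e$ and $e'$ there is at most one adjacent pair,
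and if both points are live, then their product is a non-zero member of
the summand $U_{e}\otimes U_{e'}$.
The claim follows.
\end{proof}

Enlarge $H_{0}$ to contain all the vectors from Claim~\ref{linear}.
For large $M$, the form $M\beta+\gamma$ is positive definite.
Let $\nu$ be a linear isometry from $W_{Z}$, with this form, into
$H_{0}^{\perp}$.
For $a\in A\cup\{u\}$, define
\[
\zeta_{a}=\omega_{a}+\nu(a)\quad\text{and}\quad
V_{a}'=V_{a}+\R\zeta_{a}.
\]
If $a$ and $b$ are adjacent, then the two claims show that $\zeta_{a}$ is
orthogonal to $V_{b}$ and to $\zeta_{b}$.
Also $\zeta_{u}=\sum_{a\in e}\zeta_{a}$ for every cell $e$.
Thus we have a finite representation.
If $b\in Z$, then $\zeta_{b}=\omega_{b}$ and $V_{b}'=V_{b}$.
Every other member $a$ of $A\cup\{u\}$ is non-zero in $W_{Z}$, so
$\|\nu(a)\|\to\infty$ as $M\to\infty$.
By \eqref{close}, the representation is in the neighbourhood when $M$ is
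large.

For each $b\in Y$, the projection of $\zeta_{u}$ onto $V_{b}'=V_{b}$ is
$\omega_{b}$.
Whichever form $y$ has, it follows that $V_{y}'$ contains $V_{y}$ and
$\zeta_{u}-\sum_{b\in Y}\omega_{b}$.
Now \eqref{rest} shows that $\xi-\zeta_{u}$ is in $V_{y}'$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\textup{\ref{embed}}]
Let $x$ and $y$ be distinct non-orthogonal atoms, let $\xi\in\ell^{2}$,
and let $\epsilon>0$.
Consider the members of $\cR$ in which $\xi$ is at distance less than
$\epsilon$ from $V_{x}+V_{y}+V_{x,y}$.
They form an open set, since the three projections vary continuously.
This set is also dense.
To see this, take a free representation, and let $\xi_{0}$ be the
projection of $\xi$ onto $V_{x,y}$.
Throughout a small neighbourhood, $\xi_{0}$ is within distance less than
$\epsilon$ of $V_{x,y}'$.
We apply Proposition~\ref{rim} or~\ref{hub} to $\xi-\xi_{0}$, and then
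density follows from Proposition~\ref{free}.

The condition that $V_{x}\ne0$ for every atom $x$ is open, and it holds
in free representations.
We let $\xi$ range over a countable dense set, and $\epsilon$ over the
positive rationals.
The Baire category theorem now supplies a representation in which every
$V_{x}$ is non-zero, and
\begin{equation}
\label{joins}
V_{x}\vee V_{y}=V_{x,y}^{\perp}
\quad\text{for all distinct non-orthogonal atoms $x$ and $y$.}
\end{equation}

\begin{claim}
\label{coatom}
If the atoms $w$ and $z$ are not orthogonal, then
$V_{z}^{\perp}\vee V_{w}=\ell^{2}$.
\end{claim}

\begin{proof}
We can assume that $w\ne z$.
Say that an atom is \emph{private} if it is in only one block.
Every non-private atom shares a block with a private one, namely an atom
$f_{e}$, or an atom $c_{B}$ where $B$ is a link.
Choose a block $E$ that contains $z$, and that contains a private atom.
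Note that $w\notin E$, and that $V_{z}^{\perp}$ contains $V_{z'}$ for
each $z'\in E-z$.
An atom outside $E$ is orthogonal to at most one atom of $E$.

If $w$ is orthogonal to $z_{1}\in E$, then choose
$z_{2}\in E-\{z,z_{1}\}$.
By \eqref{joins}, we have $V_{w}\vee V_{z_{2}}=V_{z_{1}}^{\perp}$, and
the claim follows.
So assume that $w$ is orthogonal to no atom of $E$.
If $z$ is not private, then there is a private atom $z_{1}\in E-z$.
No atom is orthogonal to both $w$ and $z_{1}$, so
$V_{w}\vee V_{z_{1}}=\ell^{2}$.
This proves the claim whenever $z$ is not private.

Finally, let $z$ be private, and choose distinct atoms
$z_{1},z_{2}\in E-z$.
We are done unless some atom $z'$ is orthogonal to both $w$ and $z_{1}$.
In this case $z'$ is not private, and is not in $E$, so it is not
orthogonal to $z_{2}$.
Then $V_{z}^{\perp}\vee V_{w}$ contains
$V_{w}\vee V_{z_{1}}\vee V_{z_{2}}=V_{z'}^{\perp}\vee V_{z_{2}}$, which
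is $\ell^{2}$ by the non-private case.
\end{proof}

Define $\phi\colon L(\Sigma)\to\cC(\ell^{2})$ by taking a subset of a
block to the sum of the corresponding subspaces.
Each block decomposes $\ell^{2}$, so $\phi$ is well defined, and
preserves order and complements.
Let $S$ be a set of atoms, and let $V=\bigvee_{x\in S}V_{x}$.
Certainly $V\subseteq\phi(\bigvee S)$, and we show that equality holds.
This is clear if $S$ lies in a block.
Otherwise $S$ contains distinct non-orthogonal atoms, $x$ and $y$.
If no atom is orthogonal to both, then $V=\ell^{2}$.
So let $z$ be orthogonal to both, and note that
$V\supseteq V_{z}^{\perp}$.
If all members of $S$ are orthogonal to $z$, then
$\phi(\bigvee S)\subseteq V_{z}^{\perp}\subseteq V$.
If not, then $V=\ell^{2}$ by Claim~\ref{coatom}.

Every element is a join of atoms, so $\phi$ preserves joins, and is
therefore a homomorphism of ortholattices.
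If $X\ne X'$, then $(X\vee X')\wedge(X\wedge X')^{\perp}$ is non-zero by
orthomodularity.
It lies above an atom, so its image is non-zero.
Hence $\phi(X)\ne\phi(X')$, and $\phi$ is an embedding.
\end{proof}

\section{Wires and clauses}
\label{wires}

In this section we build the schemes that take the place of the gain
graphs in \cite{MNW14}.
A \emph{switch} is a cell with two points.
If $w$ is one of them, then $\bar{w}$ is the other.
Let $a$ be a point, and let $l$ be a point in a switch.
A \emph{wire of length $n$} from $a$ to $l$ consists of new switches
$\{w_{i},\bar{w}_{i}\}$, for $0<i<n$, and the links
\[
\{w_{i-1},\bar{w}_{i}\}\quad(1\leq i\leq n),
\]
where $w_{0}=a$ and $w_{n}=l$.
A \emph{clause} on the list $(l_{1},\ldots,l_{k})$ is a new cell
$\{a_{1},\ldots,a_{k}\}$, which comes with a wire from $a_{i}$ to
$l_{i}$ for each $i$.
We call $l_{i}$ the \emph{target} of $a_{i}$.

Let $s,t\geq2$ and $n\geq6$ be integers.
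All wires in the following two schemes have length $n$.
The scheme $\Gamma(s,n)$ has switches $\{p,\bar{p}\}$ and
$\{q,\bar{q}\}$, and one clause, on the list
\[
(\underbrace{p,\ldots,p}_{s},q,q,q).
\]
The scheme $\Delta(t,n)$ has the same two switches, and also switches
$\{d,\bar{d}\}$ and $\{r_{j},\bar{r}_{j}\}$, for $1\leq j\leq t$.
It has the links $\{q,d\}$ and $\{r_{1},\ldots,r_{t}\}$, and for each $j$
it has a clause on the list
\[
(\bar{p},r_{j},q,q,q).
\]
The clauses, and the switches and links that we have just named, are
\emph{principal}, as are the points in them.

We form $\Gamma(s,n)\cup\Delta(t,n')$ by taking all the cells and links
of the two schemes, which we assume to share only $p$, $\bar{p}$, $q$,
and $\bar{q}$.
Any cycle in the graph $D$ runs the full length of a wire, and so has
length greater than $20$.
Thus $\Gamma(s,n)$, $\Delta(t,n')$, and their union are indeed schemes.

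\begin{lemma}
\label{bad}
If $s<t$, then $L(\Gamma(s,n)\cup\Delta(t,n'))$ violates an identity that
is valid in every Hilbert space.
\end{lemma}

\begin{proof}
We use the terms from Proposition~\ref{terms}.
Let $T$ be $T_{q}^{\perp}\wedge T_{d}^{\perp}$.
The identity is
\begin{equation}
\label{identity}
(T_{u}\vee T)\wedge T_{q}^{\perp}=T.
\end{equation}
Assign the atom $a$ to each variable $v_{a}$.
Then $T$ has the value $c_{\{q,d\}}$.
This atom is orthogonal only to $q$ and $d$, so its join with $u$ is $1$.
The left side of \eqref{identity} therefore has the value $q^{\perp}$,
and the identity fails.

Now assign closed subspaces of a Hilbert space to the variables.
The terms give us a representation, and $T$ gives a closed subspace
$V\subseteq V_{q}^{\perp}$.
Let $\xi$ be a unit vector in $V_{u}$, and set
$m(a)=\|\pi_{a}\xi\|^{2}$.
Then $m$ sums to one on each cell, and to at most one on each link.
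In any wire we have $m(w_{i-1})\leq1-m(\bar{w}_{i})=m(w_{i})$.
So the clauses tell us that
\[
1\leq s\,m(p)+3m(q)\quad\text{and}\quad m(p)\leq m(r_{j})+3m(q)
\]
for every $j$.
Some $j$ satisfies $m(r_{j})\leq1/t$, and therefore
$1\leq s/t+3(s+1)m(q)$.
As $s<t$, there is a constant $\delta>0$ such that
$\|\pi_{q}\xi\|\geq\delta\|\xi\|$ for all $\xi\in V_{u}$.

Let $\zeta$ be in $(V_{u}\vee V)\cap V_{q}^{\perp}$.
Then $\zeta$ is the limit of a sequence $\xi_{i}+h_{i}$, where
$\xi_{i}\in V_{u}$ and $h_{i}\in V$.
Since $\pi_{q}\xi_{i}=\pi_{q}(\xi_{i}+h_{i})$ tends to zero, so does
$\xi_{i}$.
Hence $\zeta$ is in $V$.
The reverse inclusion is obvious, so \eqref{identity} holds.
\end{proof}

To treat the case $s>t$, we need to know that a long wire transmits
nothing more than an inequality between probabilities.
The idea resembles Piron's descent along a sequence of great circles
(see \cite{CKM85}).
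The precise statement is a special case of the solution to the positive
definite completion problem for cycles \cite{BJT93}; we include a proof.

\begin{proposition}
\label{chain}
Let $0<\theta<\pi/2$.
There are linearly independent unit vectors $y_{0},\ldots,y_{n}$ such
that $\ip{y_{i-1}}{y_{i}}=\cos\theta$ for $1\leq i\leq n$.
If $n\theta>\pi/2$, then we can also require that $y_{0}\perp y_{n}$.
\end{proposition}

\begin{proof}
For the first statement, obtain $y_{i}$ by turning $y_{i-1}$ through the
angle $\theta$ towards a new orthogonal direction.
The Gram matrix is positive definite, and its $(0,n)$ entry is
$\cos^{n}\theta>0$.

Assume that $n\theta>\pi/2$.
Let $j$ be the least positive integer with the same parity as $n$ such
that $j\theta>\pi/2$.
Then $j\leq n$ and $j\theta<3\pi/2$.
Walk around the unit circle in $n$ steps of size $\pm\theta$, with total
displacement $j\theta$.
This gives a positive semidefinite Gram matrix whose $(0,n)$ entry is
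negative.
Some convex combination of the two matrices is positive definite and has
zero in this entry.
It is the Gram matrix of the vectors we require.
\end{proof}

\begin{lemma}
\label{good}
If $s>t$ and $n$ is sufficiently large, then
$\Gamma(s,n)\cup\Delta(t,n)$ is flexible.
\end{lemma}

\begin{proof}
We first find the completions.

\begin{claim}
\label{propagate}
Every seed has a completion $Z$ with the following properties, which are
shared by $Z=\emptyset$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item In each wire, the sequence $w_{0},\ldots,w_{n}$ consists of points
of $Z$, followed by live points, followed by true points.
Any of these segments may be empty.
\item If $q\notin Z$, then each clause has either a true point, or at
least two live points with target $q$.
\item If $q\in Z$, then $p,r_{1},\ldots,r_{t}$ are live, and so is every
point in a clause whose target is not $q$.
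\end{enumerate}
\end{claim}

\begin{proof}
Let $Y$ be a seed.
If we delete from $D$ the vertices that are clauses, then we are left
with a forest.
If $Y=e(a)-a$ for a clause $e(a)$, then let the \emph{root} be $a$.
Otherwise, let it be the link $Y$, or the switch that contains $Y$.
We start with $Z=Y$.
Whenever a true point is the root or is in a switch, we add to $Z$ all
the other points in its links.
This process moves away from the root in the forest.
In a wire, if $w_{i}$ enters $Z$ then so do $w_{i-1},\ldots,w_{0}$, and
if the process makes $w_{i}$ true then it does the same for
$w_{i+1},\ldots,w_{n}$.

Assume that the root is a point of a clause, or is a non-principal switch
or link.
Then it belongs to a unique wire, say from $a$ to $l$.
The process may put $a$ in $Z$, and it may make $l$ true.
Targets enter $Z$ only in the latter event.
Those that do so are $\bar{p}$ if $l=p$; $p$ if $l=\bar{p}$; and the
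points $r_{k}$ with $k\ne j$ if $l=r_{j}$.
There are none if $l=q$.
None of these targets is $q$, and none appears with $l$ in the list of a
clause.
So the process reaches no point of $e(a)-a$, and in the other clauses it
reaches no point with target $q$.

Now assume that the root is a principal switch or link.
A point of a clause enters $Z$ exactly when its target does.
Moreover, $q$ enters $Z$ only when $Y$ is $\{q\}$, $\{q,d\}$, or
$\{\bar{d}\}$, and then the switches containing
$p,r_{1},\ldots,r_{t}$ are not reached.

In every case, each clause keeps at least two points outside $Z$, unless
it contains the root.
Thus the process has dealt with every true point, and (i), (ii), and
(iii) hold.
Since the process only moves away from the root in a forest, and never
comes back to $Y$, the set $Z$ contains no cell, and satisfies (C1) and
(C2).
\end{proof}

Let $Z$ be empty, or be one of these completions.
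We must construct a $Z$-form.
We begin by assigning a probability $m(a)$ to each principal point.
It is zero on $Z$ and one on true points, and it sums to one on each
switch.
If $d$ is live, then $m(d)=1/4$.
If $q\notin Z$, then we give the values $2/3$, $1/2$, and $1/(2t)$ to
$q$, $p$, and $r_{j}$, respectively, whenever these points are live.
If $q\in Z$, then we use fixed values that satisfy
\[
1/s<m(p)<m(r_{1})=\cdots=m(r_{t})<1/t.
\]
Consider a clause with no true point.
Let $\sigma$ be the sum, over its live points, of the probabilities of
their targets.
Then $\sigma>1$, by (ii) and (iii).
If $a$ is a live point of the clause, with target $l$, then we set
$m(a)=m(l)/\sigma$.
By (i), we have $0<m(a)<m(l)$.

Now $m$ sums to one on each principal cell.
A principal link that contains a live point contains no true point, and
$m$ sums to less than one on it.
Note that $m$ is determined by the principal points in $Z$.
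So it comes from a finite list that does not depend on $n$.

Divide the principal cells into groups as follows.
Each clause is a group, and so is $\{p,\bar{p}\}$.
The switches containing $q$ and $d$ form a group, as do those containing
$r_{1},\ldots,r_{t}$.
In a finite probability space, choose an event of probability $m(a)$ for
each principal point $a$, so that each cell is a partition, the events in
each principal link are disjoint, and the groups are independent.
We map $u$ to the constant function $1$, and each principal point to the
indicator function of its event.
Adjacent points are then orthogonal in $L^{2}$.
The images of $u$ and of all but one live point from each principal cell
are linearly independent, because the live events in a link do not
exhaust the space.
We identify points with their images.
For a live point $w$, we can write
\begin{equation}
\label{centre}
w=m(w)u+\sqrt{m(w)(1-m(w))}\;y_{w},
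\end{equation}
where $y_{w}$ is a unit vector orthogonal to $u$.
Vectors $y_{w}$ from different groups are orthogonal.

It remains to deal with the interior of each wire.
Points of $Z$ go to zero, and true points go to $u$.
For a live point $w_{i}$, we will choose $m(w_{i})\in(0,1)$ and a unit
vector $y_{w_{i}}\perp u$.
We then define $w_{i}$ by \eqref{centre}, and set
$\bar{w}_{i}=u-w_{i}$, so that $w_{i}\perp\bar{w}_{i}$.
By (i), the link $\{w_{i-1},\bar{w}_{i}\}$ contains a point of $Z$ unless
$w_{i-1}$ and $w_{i}$ are both live.
When they are, a direct calculation shows that
$w_{i-1}\perp\bar{w}_{i}$ if and only if
\begin{equation}
\label{angle}
\ip{y_{w_{i-1}}}{y_{w_{i}}}=e^{-(\lambda_{i}-\lambda_{i-1})/2},
\quad\text{where }\lambda_{i}=\log\frac{m(w_{i})}{1-m(w_{i})}.
\end{equation}
We choose the probabilities so that the numbers $\lambda_{i}$ form an
increasing arithmetic progression along the live segment.
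If at most one end of the wire is live, then the first statement of
Proposition~\ref{chain} provides vectors that satisfy \eqref{angle}.
If both ends are live, then $\lambda=\lambda_{n}-\lambda_{0}$ is already
fixed and is positive, while $y_{w_{0}}\perp y_{w_{n}}$.
The angle required by \eqref{angle} is
$\theta=\arccos e^{-\lambda/(2n)}$.
Now $n\theta\sim\sqrt{\lambda n}$ as $n\to\infty$, and there are only
finitely many possibilities for $\lambda$.
So for large $n$, the second statement of Proposition~\ref{chain} applies
to every such wire and every $Z$.

We place the vectors for each wire so that they agree with those already
chosen at its live ends, using new orthogonal dimensions for everything
else.
Each live interior switch then adds one dimension.
Thus we have an injective linear map from $W_{Z}$ to a Euclidean space,
under which adjacent points are orthogonal.
The induced inner product is a $Z$-form.
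\end{proof}

\section{Proof of Lemma~1.4}
\label{final}

\begin{proof}[Proof of Lemma~\textup{\ref{families}}]
For each positive integer $i$, use Lemma~\ref{good} to choose
$n_{i}\geq6$ so that the union of
\[
\Gamma_{i}=\Gamma(2i+1,n_{i})\quad\text{and}\quad
\Delta_{i}=\Delta(2i,n_{i})
\]
is flexible.
Let $P_{i}=L(\Gamma_{i})$ and $Q_{j}=L(\Delta_{j})$.
Let $L_{0}$ be the lattice of the scheme that has the cells
$\{p,\bar{p}\}$ and $\{q,\bar{q}\}$, and no links.

The blocks of $L(\Gamma_{i}\cup\Delta_{j})$ are those of $P_{i}$ together
with those of $Q_{j}$.
The blocks and atoms that are common to both are exactly the ones in
$L_{0}$.
In a pasting, distinct blocks share only $0$, $1$, and possibly an atom
and its complement, and both relations are unions of relations on blocks.
Therefore $P_{i}\cap Q_{j}=L_{0}$, and
\[
\amal{P_{i}}{Q_{j}}=L(\Gamma_{i}\cup\Delta_{j}).
\]
This is an orthomodular lattice.
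Statement (i) follows from Lemma~\ref{embed}.
If $i<j$, then $2i+1<2j$, so statement (ii) follows from
Lemma~\ref{bad}.
\end{proof}

This completes the proofs of Theorems~\ref{basis} and~\ref{main}.
We finish by proving the remaining corollary.

\begin{proof}[Proof of Corollary~\textup{\ref{variables}}]
Let $n>\max\{2k,4\}$.
Let $\Sigma$ be the scheme with switches $\{w_{i},\bar{w}_{i}\}$ and
links $\{w_{i-1},\bar{w}_{i}\}$, where indices are read modulo $n$.
Then $L(\Sigma)$ is one of Godowski's wheels, and the next observation is
his \cite{God81}.
In any representation, take a unit vector $\xi\in V_{u}$, and define $m$
as in the proof of Lemma~\ref{bad}.
The numbers $m(w_{i})$ do not decrease around the cycle, so they are
equal.
Hence $m(w_{0})+m(\bar{w}_{1})=1$, and
$\xi\in V_{w_{0}}+V_{\bar{w}_{1}}$.
By Proposition~\ref{terms}, the identity
\[
T_{u}\wedge(T_{w_{0}}\vee T_{\bar{w}_{1}})=T_{u}
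\]
holds in $\cC(H)$.
It fails in $L(\Sigma)$, since $u$ is not orthogonal to
$c_{\{w_{0},\bar{w}_{1}\}}$.

Take any $k$ elements of $L(\Sigma)$, and choose a block for each.
Deleting a switch and its two links destroys four blocks, and each block
is destroyed by at most two of the $n$ possible deletions.
So some deletion leaves a scheme, $\Sigma'$, such that $L(\Sigma')$
contains all $k$ elements.
Each deleted block contains at most one surviving atom, and each deleted
atom is orthogonal to at most one surviving atom.
It follows that joins of surviving atoms are the same in the two
lattices, so $L(\Sigma')$ is a sub-ortholattice of $L(\Sigma)$.

The scheme $\Sigma'$ is a path of switches.
Each seed is completed by propagating along the path, as in
Claim~\ref{propagate}.
The required forms come from \eqref{centre}, \eqref{angle}, and the first
statement of Proposition~\ref{chain}.
Thus $\Sigma'$ is flexible, and $L(\Sigma')$ embeds in $\cC(H)$ by
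Lemma~\ref{embed}.
We conclude that $L(\Sigma)$ satisfies every identity of $\cC(H)$ with at
most $k$ variables, although it does not satisfy them all.
\end{proof}

\end{document}
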